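# One Two-Mode Squeezer Suffices for Multi-Mode GKP Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Multi-mode Gottesman-Kitaev-Preskill (GKP) codes are built from square GKP states by Gaussian encoders, which in general contain one inline squeezer per mode. Brady, Wu and Zhuang found that one two-mode squeezer and beamsplitters give competitive codes on up to five modes. We prove that, for ideal GKP states, one such squeezer suffices at every size. Any GKP code with at most one analog data mode can be emulated to any accuracy, together with its decoder, using two extra ancillae and an explicit linear-size array of beamsplitters. One-squeezer codes on $N$ modes therefore attain distance $(1-o(1))\sqrt{2N/e}$, tolerate any noise $\sigma<1/\sqrt e$, and approach the rate $\log_2(1/e\sigma^2)$. We also determine the squeezing cost. Every Gaussian encoder of a qubit with total squeezing $r$ has distance $O([N(1+r)]^{1/4})$, and one squeezer meets this bound up to a factor $(\ln N)^{1/4}$ once $r\gtrsim\ln N$. Finally, retuning the original circuit gives qubit distance of order $\sqrt N$ and improves its analog noise suppression from $\sigma^4/(N-1)$ to the optimal $\sigma^{2N}$, up to logarithms.

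## 1 Introduction

GKP codes protect qudits [2] and oscillators [3, 4] against random displacements. Every multi-mode GKP code arises from single-mode square GKP states through a Gaussian unitary [5]. The square states can be prepared offline, but the squeezers in the unitary act on the data and are hard to build. They cannot in general be omitted [6].

Brady, Wu and Zhuang [1] proposed distributed two-mode squeezing (dtms) codes, in which a single squeezer is shared equally among $N-1$ ancillae. For $N\le5$ their qubit codes come close to numerically optimized general codes [7]. For larger $N$ a wide gap remains. The effective distance under their decoder never exceeds $\sqrt{2\pi}$, and the analog output variance stays of order $\sigma^4$, up to a logarithm. Unrestricted encoders reach distance of order $\sqrt N$ [8, 9], the rate $\log_2(1/e\sigma^2)$ [9–11], and higher powers of $\sigma$ [3, 4]. We know of no later work that narrows this gap with a bounded number of squeezers.

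In this work we close the gap. The input GKP states are invariant under an infinite group of Gaussian unitaries, so many different encoders produce the same code. We show that, with two extra ancillae, this freedom can move all of the squeezing into one element.

## 2 High-Level Overview

### 2.1 Counting squeezers and counting squeezing

By the Bloch–Messiah decomposition, a Gaussian encoder consists of two interferometers with single-mode squeezers of factors $\lambda_j\ge1$ between them. One cost is the number of active elements. Another is the total squeezing

$$r=\sum_j\ln\lambda_j ,$$

which is proportional to the sum of the squeezing levels in decibels. A two-mode squeezer $S_G$ of gain $G$ is equivalent, up to 50:50 beamsplitters, to two squeezers of factor $\lambda=\sqrt G+\sqrt{G-1}$. It has $\ln G\le r\le\ln 4G$.

### 2.2 Main contributions

Theorem 1 compiles an arbitrary code and its decoder into a circuit with one squeezer. Theorem 2 gives the trade-off between distance, number of modes and total squeezing. Theorems 3 and 4 improve the qubit and oscillator codes of Ref. [1] without changing their layout.

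| Encoder | Active elements | Qubit distance | Tolerated noise $\sigma$ | Analog variance, up to logarithms |
|---|---|---|---|---|
| Uniform dtms [1] | 1 | numerical, $N\le5$ | crossing near $0.558$, numerical | $\sigma^4/(N-1)$ |
| Unrestricted [3, 4, 8–11] | up to $N$ | $\sim\sqrt{2N/e}$ | $1/\sqrt e\approx0.607$ | $\sigma^{2N}$ |
| This work | 1 | $\sim\sqrt{2N/e}$ | $1/\sqrt e$ | $\sigma^{2N}$ |

Several ingredients come from earlier work. The rounding step in Theorem 1 adapts the lifting construction of Sloane, Vaishampayan and Costa [12], which is related to that of Paz and Schnorr [13]. Those constructions approximate a Euclidean lattice up to scale, whereas we must preserve the scale, the symplectic form and the logical operators. Pelletier and Royer [14] used Gaussian symmetries of GKP states to optimize logical gates. Theorem 2 uses Gaussian sums in the manner of Banaszczyk [15], and it resembles polynomial-approximation bounds for qubit codes [16]. Theorem 3 draws on the description of Euclidean lattices by Lorentzian ones [17]. The weights in Theorem 4 are those of classical shift-map codes [18].

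## 3 Preliminaries

We order the quadratures as $(q,p)$ and, unless stated otherwise, measure displacements in units of $\ell=\sqrt{2\pi}$. An encoder is a symplectic matrix $S$, and it is *passive* if it is also orthogonal. We write $\|S\|$ for the operator norm, and recall that $\|S^{-1}\|=\|S\|$. For invertible $A$ and symmetric $X$, define

$$\mathsf M(A):(q,p)\mapsto(Aq,A^{-\top}p),\qquad \mathsf T(X):(q,p)\mapsto(q,p+Xq).$$

Input mode $j$ holds a square GKP qudit of dimension $d_j$, where $d_j=1$ is a canonical ancilla. Let $D=\operatorname{diag}(d_j)$, and let $d$ be the least common multiple of the $d_j$. The stabilizer lattice of the input and its dual are

$$\mathcal L=D^{1/2}\mathbb Z^N\oplus D^{1/2}\mathbb Z^N,\qquad \mathcal L^\perp=D^{-1/2}\mathbb Z^N\oplus D^{-1/2}\mathbb Z^N .$$

Logical Paulis are the cosets $J\in\mathcal L^\perp/\mathcal L$. The Pauli distances and the code distance are

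$$\mathfrak D_J(S)=\ell\min_{x\in J}|Sx|,\qquad \mathfrak D=\min_{J\ne0}\mathfrak D_J .$$

An *analog* mode holds an arbitrary oscillator state. It contributes $\{0\}$ to $\mathcal L$ and $\mathbb R^2$ to $\mathcal L^\perp$.

As in Ref. [1], states and gates are ideal, and the channel adds a displacement $\mathbf e\sim\mathcal N(0,\varsigma^2I)$ with $\varsigma=\sigma/\ell$. After the encoder is undone, local stabilizer measurements reveal $x=S^{-1}\mathbf e$ modulo $\mathcal L^\perp$. A *decoder* chooses a representative $\hat x$ of this coset. The *residual* $x-\hat x\in\mathcal L^\perp/\mathcal L$ is the error left on the data.

A *symmetry* is a symplectic matrix $\Gamma$ with $(\Gamma-I)\mathcal L^\perp\subseteq\mathcal L$ that acts as the identity on any analog mode. Since $\det\Gamma=1$, it maps $\mathcal L^\perp$ and each coset $J$ onto itself. Symmetries form a group, and $S$ and $S\Gamma$ have the same Pauli distances. A passive transformation after the encoder changes neither the distances nor the noise, so we omit such transformations freely.

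## 4 One-Squeezer Codes

### 4.1 Setups and code definitions

**Definition 1 (One-squeezer encoding).** A one-squeezer encoder has the form $E=(S_G\oplus I)B$ with $B$ passive. It is a *dtms encoder* if the first mode is the only data mode and $B$ acts on the ancillae alone.

The single-qudit and oscillator codes of Ref. [1] are dtms encoders with uniform splitting. Its two-qubit codes belong to the wider class.

Only the two modes that enter the squeezer matter, because the rest of $B$ can be moved to the output. These two modes can be extracted by staircases of $N-1$ and $N-2$ beamsplitters, so $2N-3$ beamsplitters with phase shifts always suffice. A dtms encoder needs only one staircase.

**Theorem 1 (One squeezer suffices).** *Let $S$ be an encoder on $n$ modes, at most one of which is analog, and let $0<\epsilon\le1$ and $0<\delta\le1/2$. There is an explicit one-squeezer encoder $E$, acting on the same inputs and two further canonical ancillae, with*

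$$\ln G=O\!\left(n\ln\frac{2nd\|S\|}{\epsilon}+\ln\ln\frac2\delta\right)$$

*and with the following properties.*

*(a) If no mode is analog, then $\mathfrak D_J(E)\ge\mathfrak D_J(S)/(1+\epsilon)$ for every $J$.*

*(b) Let $\sigma\le1$. Every decoder for $S$ gives a decoder for $E$ that calls it once and uses $O(n^2)$ further arithmetic operations. The residual for $E$ at noise $\sigma$ is within total variation distance $\delta$ of the residual for $S$ at noise $(1+\epsilon)\sigma$.*

We prove (a) here and (b) in Section 5. Write vectors on the $n+2$ modes as $(x,w,\xi)$, where

$$x\in\mathbb R^{2n},\qquad w=(q_{n+1},p_{n+2}),\qquad \xi=(p_{n+1},q_{n+2}).$$

The main step is the following lemma, proved in Appendix A.

**Lemma 1.** *Suppose no mode is analog. There are a symmetry $\Gamma$ with $\ln\|\Gamma\|=O(n\ln(2nd\|S\|/\epsilon))$, a passive $O$, and matrices $F_1,F_2$ such that*

$$O\Gamma(x,w,\xi)=(HSx+F_1\xi,\ *\,,\ F_2\xi).\tag{1}$$

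*Here $H$ is symplectic, $\|H-I\|\le\epsilon$, and $\|F_2^{-1}\|\le\|\Gamma\|$.*

*Proof of Theorem 1(a).* Let $E$ be $O$ followed by the map $(x,w,\xi)\mapsto(x,w/\lambda,\lambda\xi)$. This map squeezes two modes equally, so $E$ is a one-squeezer encoder. By Eq. (1),

$$E\Gamma(x,w,\xi)=(HSx+F_1\xi,\ *\,,\ \lambda F_2\xi).\tag{2}$$

A vector in the coset $J$ has $x\in J$ and $w,\xi\in\mathbb Z^2$. If $\xi=0$, its image has length at least $|Sx|/(1+\epsilon)$. If $\xi\ne0$, its image has length at least $\lambda/\|\Gamma\|$. Rounding each coordinate shows that $\mathfrak D_J(S)/\ell\le\|S\|\sqrt{nd}$. Hence any $\lambda\ge\|\Gamma\|\|S\|\sqrt{nd}$ suffices. ∎

The symmetry $\Gamma$ is never applied physically. It enters only the analysis and the classical decoder.

### 4.2 Results for code distance

**Theorem 2 (Distance versus squeezing).** *Consider one square GKP qubit and $N-1$ canonical ancillae. There are absolute constants $c,C>0$ such that the following hold.*

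*(a) Every Gaussian encoder with total squeezing $r$ has $\mathfrak D\le C[N(1+r)]^{1/4}$.*

*(b) If $C\ln N\le r\le N\ln N$, some one-squeezer encoder with total squeezing at most $r$ has $\mathfrak D\ge c\,(Nr/\ln N)^{1/4}$.*

The proof is in Appendix B. The next two examples lie at the two ends of this range, and both use dtms encoders.

#### 4.2.1 Example 1: Uniform splitting

Appendix B.2 shows that the uniform dtms code with $\lambda=(N-1)^{1/4}$ has $\mathfrak D^2\ge\frac\pi8\sqrt{N-1}$. By Theorem 2(a), no one-squeezer code with gain polynomial in $N$ has distance above $O((N\ln N)^{1/4})$. Uniform splitting is therefore nearly optimal at moderate gain.

#### 4.2.2 Example 2: Exact realization of concatenated codes

**Theorem 3.** *Let $n$ be odd, and let $\mathcal C\subset\mathcal C^\perp\subseteq\mathbb F_2^n$ with $\dim\mathcal C=(n-1)/2$. Let $d_{\rm H}$ be the least weight in $\mathcal C^\perp\setminus\mathcal C$, so that $\mathcal C$ defines an $[[n,1,d_{\rm H}]]$ CSS code. There is a dtms qubit encoder on $n+1$ modes, with $\ln G=O(n\ln2n)$, whose code lattice equals that of this CSS code concatenated with square GKP qubits, together with one canonical mode, up to a passive transformation. In particular, $\mathfrak D=\sqrt{\pi d_{\rm H}}$.*

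*Proof.* Give $\mathbb R^{1+n}$ the Lorentzian form $\langle x,x\rangle=-x_0^2+\sum_{i\ge1}x_i^2$. Put

$$\Lambda_0=\sqrt2\,\mathbb Z\oplus\mathbb Z^n,\qquad \Lambda_{\mathcal C}=\mathbb Z\oplus\tfrac1{\sqrt2}(\mathcal C+2\mathbb Z^n).$$

The input lattice is $\Lambda_0\oplus\Lambda_0$, and the desired lattice is $\Lambda_{\mathcal C}\oplus\Lambda_{\mathcal C}$.

It suffices to find a Lorentz transformation $\Phi$ with $\Phi\Lambda_0=\Lambda_{\mathcal C}$ and $\ln\|\Phi\|=O(n\ln2n)$. Indeed, $\Phi^{-\top}=\eta\Phi\eta$ with $\eta=(-1)\oplus I$, and $\eta$ preserves both lattices, so $\mathsf M(\Phi)$ produces the desired lattice. Moreover, every Lorentz transformation factors as $(\pm1\oplus O_1)\Phi_0(1\oplus O_2)$, where the $O_i$ are orthogonal and $\Phi_0$ is a boost of coordinates $0$ and $1$. Since $\mathsf M(\Phi_0)$ is a two-mode squeezer with $\lambda=\|\Phi\|$, we obtain a dtms encoder.

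To construct $\Phi$, let $h\in\{0,1\}^n$ have weight $2t^2+2$ for an integer $t\ge1$. The vector $\rho=(t,h/\sqrt2)$ has $\langle\rho,\rho\rangle=1$. The reflection $x\mapsto x-2\langle x,\rho\rangle\rho$ has norm at most $4t^2+3$. For $x=(k,v/\sqrt2)$ with integer $k$ and $v$, we have $2\langle x,\rho\rangle=v\cdot h-2kt$. The reflection therefore maps $\Lambda_{\mathcal C}$ onto $\Lambda_{\tau\mathcal C}$, where $\tau v=v+(v\cdot h)h$ preserves the inner product of $\mathbb F_2^n$.

Take a nonzero word of $\mathcal C$. Its weight $m$ is even, so $m<n$. If $m\ge4$, let $t$ be the largest integer with $2t^2+2\le m$, and let $h$ cover $2t^2+1$ ones and one zero of the word. Then $\tau$ lowers the weight to $m-2t^2\in[2,\,3\sqrt m+2]$. Repeating this reaches weight $2$, and the logarithms of the norms sum to $O(\ln n)$.

A self-orthogonal code with a word of weight $2$ splits as $\{00,11\}\oplus\mathcal C'$. By induction we reach the code $\{0\}\oplus\{00,11\}^{(n-1)/2}$. Its lattice is $\mathbb Z\oplus\sqrt2\,\mathbb Z\oplus\mathbb Z^{n-1}$, up to $45^\circ$ rotations of coordinate pairs. This is the image of $\Lambda_0$ under the boost $(\sqrt2k,v)\mapsto(2k+v,\sqrt2(k+v))$ of the first two coordinates. ∎

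Shortening asymptotically good self-dual codes [19] gives $d_{\rm H}=\Omega(n)$, and hence dtms codes with $\mathfrak D=\Omega(\sqrt N)$. Because the equivalence is exact, decoders and thresholds for these CSS codes, which include triangular color codes, carry over unchanged.

#### 4.2.3 Comparison to prior works

The optimized single-qubit codes of Ref. [1] satisfy $\mathfrak D^2=(2G-1)\pi$. Appendix B.1 shows that $\mathfrak D^2\le2\pi N$ always, so this relation forces $G=O(N)$. Theorem 2(a) then limits every code satisfying it to $\mathfrak D=O((N\ln N)^{1/4})$. The codes of Theorem 3 are quadratically better, up to the logarithm, and they necessarily lie at much larger gain.

## 5 Two-Stage Decoder for One-Squeezer Codes

*Proof of Theorem 1(b).* We assume here that no mode is analog, and treat the analog case in Appendix A.3. The syndrome determines $(x,w,\xi)=(E\Gamma)^{-1}\mathbf e$ modulo $\mathcal L^\perp$. By Eq. (2),

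$$\mathbf e_x=HSx+F_1\xi,\qquad \mathbf e_\xi=\lambda F_2\xi .$$

The first stage takes $\hat\xi$ to be the shortest representative of $\xi$ modulo $\mathbb Z^2$. If $\hat\xi\ne\xi$, then $|\mathbf e_\xi|\ge\lambda/(2\|\Gamma\|)$. The latter event has probability $\exp[-\lambda^2/(8\varsigma^2\|\Gamma\|^2)]$, which is at most $\delta$ once $\lambda\ge2\|\Gamma\|\sqrt{\ln(1/\delta)}$.

If the first stage succeeds, the decoder knows

$$x'=x+(HS)^{-1}F_1\xi=(HS)^{-1}\mathbf e_x$$

modulo the dual lattice. This vector is Gaussian, with covariance at most $(1+\epsilon)^2\varsigma^2S^{-1}S^{-\top}$. The second stage samples an independent Gaussian $z$ such that $x'+z$ has exactly that covariance. Then $x'+z$ is distributed as the error of the code $S$ at noise $(1+\epsilon)\sigma$.

We pass the syndrome of $x'+z$ to the given decoder, and subtract the known shifts $z$ and $(HS)^{-1}F_1\hat\xi$ from its answer to obtain $\hat x$. The output is $\Gamma(\hat x,\hat w,\hat\xi)$, where $\hat w$ is any representative of $w$ modulo $\mathbb Z^2$. Since $\Gamma$ fixes every logical coset, the two residuals agree whenever $\hat\xi=\xi$. ∎

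### 5.1 Example 1: Oscillators-to-oscillators

Theorem 1 covers every oscillator code with one data mode. At low noise, the optimal exponent can be reached with a dtms encoder and no extra ancillae. In this subsection we use physical units, and $\sigma_{\rm out}^2$ is the mean square residual per quadrature.

**Theorem 4.** *Let $K=N-1\ge1$, and let $b\ge2$ be an integer such that $\gamma=\exp[-\pi/(4(1+b^2)\sigma^2)]\le1/2$. Take the dtms encoder with $2G-1=g:=\sum_{j=0}^Kb^{2j}$ whose staircase couples ancilla $j$ to the squeezer with amplitude $u_j=b^j/\sqrt{g-1}$. A decoder using $O(N)$ arithmetic operations achieves*

$$\sigma_{\rm out}^2\le\frac{\sigma^2}{2G-1}+35\,b^{2K-2}\gamma .\tag{3}$$

*For fixed $N$ and $\sigma\to0$, a suitable $b$ gives*

$$\sigma_{\rm out}^2\le(1+o(1))\,\sigma^{2N}\left[\frac{16(N-1)}\pi\ln\frac1\sigma\right]^{N-1}.\tag{4}$$

*Proof.* Consider the $q$ quadratures; the $p$ quadratures differ by a sign. After the encoder is undone, the ancilla noise $y\in\mathbb R^K$ has covariance $\sigma^2[I+(g-1)uu^\top]$. The data noise has variance $g\sigma^2$ and covariance $-\sqrt{g^2-1}\,\sigma^2u$ with $y$. It therefore equals $-\sqrt{1-g^{-2}}\,u\cdot y$ plus an independent Gaussian of variance $\sigma^2/g$.

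Put $y_0=0$ and $\zeta_j=y_j-by_{j-1}$. Each $\zeta_j$ has variance $(1+b^2)\sigma^2$. Since $b$ is an integer, the syndrome determines $\zeta_j$ modulo $\ell$. Let $\hat\zeta_j=\zeta_j-\ell\nu_j$ be its shortest representative. The decoder computes $\hat y_j=b\hat y_{j-1}+\hat\zeta_j$, starting from $\hat y_0=0$, and estimates the data noise as $-\sqrt{1-g^{-2}}\,u\cdot\hat y$. Thus

$$\sigma_{\rm out}^2\le\sigma^2/g+\mathbb E|y-\hat y|^2,\qquad y_j-\hat y_j=\ell\sum_{i\le j}b^{j-i}\nu_i .$$

The Gaussian tail bound gives $\mathbb E\nu_i^2\le\sum_{k\ge1}(2k-1)\gamma^{(2k-1)^2}\le1.02\,\gamma$. The vector $(b^{j-i})_{j\ge i}$ has length at most $\sqrt{4/3}\,b^{K-i}$. By Minkowski's inequality,

$$\mathbb E|y-\hat y|^2\le2\pi\cdot\tfrac{16}3\,b^{2K-2}\cdot1.02\,\gamma,$$

which proves Eq. (3).

Now take the largest $b$ with $\gamma\le\sigma^{4K}$, so that $b^2\sim\pi/[16K\sigma^2\ln(1/\sigma)]$. The ratio of the second term in Eq. (3) to the first is $O((b\sigma)^{4K-2})$, which tends to zero. Since $g\ge b^{2K}$, Eq. (4) follows. ∎

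For $N=2$ this reproduces the leading term of Ref. [3]. For every $N\ge3$ it improves the exponent of Ref. [1]. The result is optimal in two senses: every such code on $N$ modes has $\sigma_{\rm out}^2=\Omega(\sigma^{2N})$, and every dtms code has $\sigma_{\rm out}^2\ge\sigma^2/(2G-1)$ [4].

### 5.2 Example 2: Qudit codes

**Corollary 1.** *Let $0<\sigma<1/\sqrt e$ and $0\le R<\log_2(1/e\sigma^2)$. For all large $N$ there is a one-squeezer code on $N$ modes with logical dimension at least $2^{RN}$, distance $\mathfrak D\ge\sigma\sqrt{2N}$, gain $\ln G=O(N\ln N)$, and logical error probability $e^{-\Omega(N)}$ at noise $\sigma$. For $R=0$ the code holds a single qubit.*

Appendix C derives this by applying Theorem 1 to a random lattice ensemble with a polynomial bound on $\|S\|$. Ref. [1] suggested that its threshold might be raised to $1/\sqrt e$. The corollary reaches this value with one squeezer and a second staircase.

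## 6 Discussion

With ideal states, restricting to one two-mode squeezer costs arbitrarily little in distance, rate or tolerated noise for large codes. The resource that limits the distance is the total squeezing.

For qudit codes, even the two extra ancillae can be removed if no bound on the gain is required. The symmetries form a lattice subgroup of $\mathrm{Sp}(2N,\mathbb R)$, and the passive matrices form a maximal compact subgroup. Diverging translates of the latter equidistribute modulo the former [20, Theorem 1.2]. Hence the matrices $(S_G\oplus I)B\Gamma$ are dense, and for every $N\ge2$ the supremum of the distance over one-squeezer encoders equals the supremum over all encoders.

The codes of largest distance are not near-term proposals. By Theorem 2(a), distance of order $\sqrt N$ costs $\Omega(N)$ decibels in any Gaussian encoder. Placing all of this in one element makes the gain exponential in $N$ or larger, which amplifies imperfections of the inputs and beamsplitters. Also, Theorem 1 preserves efficient decodability, but we give no efficient decoder for the random codes of Corollary 1. Open problems include the trade-off for finite-energy states and the removal of the logarithm in Theorem 2(b).

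## Appendix A: Details of the One-Squeezer Construction

### A.1 Rounding to a symmetry

**Lemma 2.** *Let $A$ be a real upper triangular $m\times m$ matrix, with $m\ge2$. There is a matrix $V$ such that $\mathsf M(V)$ and $\mathsf M(V^{-\top})$ are symmetries, the first $m-1$ columns of $V-A$ have entries of size at most $d^{3/2}$, and $\ln\|V^{\pm1}\|=O(m\ln[md(1+\|A\|)])$.*

*Proof.* We take $V=D^{1/2}UD^{-1/2}$ with $U\in \mathrm{SL}_m(\mathbb Z)$ and $U\equiv I\pmod d$. Then both $V-I$ and $V^{-\top}-I$ map $D^{-1/2}\mathbb Z^m$ into $D^{1/2}\mathbb Z^m$, which gives the two symmetries.

For $i\le j<m$, let $U_{ij}$ be the element of $\delta_{ij}+d\mathbb Z$ nearest to $(D^{-1/2}AD^{1/2})_{ij}$. Put $U_{j+1,j}=d$, with zeros below. These columns give the stated accuracy.

Let the last column be $(d\alpha,0,\dots,0,\beta)^\top$. Expanding along it,

$$\det U=\beta\Delta+(-1)^{m+1}\alpha d^m ,$$

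where $\Delta\equiv1\pmod d$ is the leading minor of order $m-1$. Choose $1\le\beta\le d^m$ with $\beta\Delta\equiv1\pmod{d^m}$, and then the integer $\alpha$ that makes $\det U=1$. This forces $\beta\equiv1\pmod d$ and $|\alpha|\le|\Delta|+1$. Hadamard's inequality, applied to $\Delta$ and to the cofactors of $U$, gives the norm bounds. ∎

Let $\hat V$ be $V$ with its last column replaced by that of $A$, so that $\|\hat V-A\|\le md^{3/2}$. If $\hat V$ is invertible, then $Y=\hat V^{-1}V$ agrees with the identity outside its last column. We will use the following consequence.

(P) On the hyperplane $q_m=0$, the map $\mathsf M(Y)$ changes only $p_m$. On the hyperplane $p_m=0$, the map $\mathsf M(Y^{-\top})$ changes only $q_m$.

### A.2 Proof of Lemma 1

Put $s=\|S\|$. By the Iwasawa decomposition, $S$ is a passive matrix times $\mathsf M(A)\mathsf T(X)$, with $A$ upper triangular. The diagonal blocks of $S^\top S$ are $A^\top A+X(A^\top A)^{-1}X$ and $(A^\top A)^{-1}$, so $\|A^{\pm1}\|\le s$. For any $Q>0$,

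$$\mathsf M(A)\mathsf T(X)=\mathsf M(QA)\,\mathsf T(Q^2X)\,\mathsf M(Q^{-1}I).$$

For large $Q$, each factor can be rounded with small relative error.

**The symmetry.** Set $\kappa=(n+2)d^{3/2}$ and $Q=6\kappa s^2/\epsilon$. Apply Lemma 2 to $Q(A\oplus I_2)$ on all $n+2$ modes to get $V_1$. Apply it to $QI_{n+1}$ on the first $n+1$ modes to get $V_2$. On the first $n$ modes, choose $X'=D^{1/2}ZD^{1/2}$, with $Z$ symmetric and integer, such that $\|X'-Q^2X\|\le\kappa$. Extending every map by the identity, we obtain a symmetry

$$\Gamma=\mathsf M(V_1)\,\mathsf T(X')\,\mathsf M(V_2^{-\top})$$

with the required norm bound.

**Comparison with $S$.** Let $\hat\Gamma$ be the same product with $\hat V_i$ in place of $V_i$. Let $S_0$ act as $\mathsf M(A)\mathsf T(X)$ on the first $n$ modes, trivially on mode $n+1$, and as $\mathsf M(Q)$ on mode $n+2$. Since $\|\mathsf M(I+\Delta)-I\|\le2\|\Delta\|$ for $\|\Delta\|\le1/2$, we have

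$$\hat\Gamma=H_1S_0H_2,\qquad \|H_1-I\|\le\frac{2\kappa s}Q,\qquad \|H_2-I\|\le\frac{3\kappa}Q .$$

Here $H_1=\mathsf M(\hat V_1(A\oplus I_2)^{-1}/Q)$ and $H_2=\mathsf T(X'/Q^2-X)\,\mathsf M((\hat V_2/Q)^{-\top})$.

The map $H_2$ does not act on mode $n+2$, so $\|S_0H_2S_0^{-1}-I\|\le3\kappa s^2/Q$. Therefore

$$\|\hat\Gamma S_0^{-1}\|\le(1+\epsilon/3)(1+\epsilon/2)\le1+\epsilon .$$

The inverse of this symplectic matrix obeys the same bound, which gives $|\hat\Gamma(x,w,0)|\ge|Sx|/(1+\epsilon)$ for all $x$ and $w$.

Now write $V_i=\hat V_iY_i$. By (P), $\mathsf M(Y_2^{-\top})$ changes only the coordinate $q_{n+1}$ of $(x,w,0)$. The next factors, $\mathsf T(X')\mathsf M(\hat V_2^{-\top})$, do not act on mode $n+2$. By (P) again, $\mathsf M(Y_1)$ then changes only $p_{n+2}$, and this change commutes with those factors. Hence $\Gamma(x,w,0)=\hat\Gamma(x,w',0)$ for some $w'$, and

$$|\Gamma(x,w,0)|\ge|Sx|/(1+\epsilon)\qquad\text{for all }x,w.\tag{5}$$

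**The interferometer.** The symplectic form vanishes on the plane $W=\{(0,w,0)\}$, and hence on $\Gamma W$. An orthonormal basis of such a plane is also orthonormal in $\mathbb C^{n+2}$. Some passive $O$ therefore maps $\Gamma W$ onto $W$.

Then $O\Gamma$ preserves $W$ and its symplectic complement $\{\xi=0\}$. It thus has the form of Eq. (1), with some symplectic $\tilde S$ in place of $HS$. The matrix $F_2^{-1}$ is a block of $(O\Gamma)^{-1}$, so $\|F_2^{-1}\|\le\|\Gamma\|$.

Minimizing Eq. (5) over $w$ gives $|\tilde Sx|\ge|Sx|/(1+\epsilon)$. All singular values of the symplectic matrix $\tilde SS^{-1}$ therefore lie in $[(1+\epsilon)^{-1},1+\epsilon]$. Absorbing the passive factor of its polar decomposition into $O$ leaves $\tilde S=HS$ with $\|H-I\|\le\epsilon$. ∎

### A.3 One analog mode

The idea is to tilt the squeezer slightly, so that it also supplies the squeezing that the analog mode needs.

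By the modewise entanglement theorem [21], in the form of Lemma 1 of Ref. [4], we can write $S=O'(S_{G'}\oplus I)(S_{\rm d}\oplus S_{\rm a})$. Here $O'$ is passive, $S_{\rm d}$ acts on the analog mode, and $S_{\rm a}$ acts on the others. Thus $S=O'T(I\oplus S_{\rm a})$ with $T$ acting on two modes. The block of $S^\top S$ on the GKP modes dominates $S_{\rm a}^\top S_{\rm a}$, so $\|S_{\rm a}\|\le s$ and $\|T\|\le s^2$.

Write $T=O_1\Sigma O_2$, where the $O_i$ are passive and $\Sigma$ stretches $q_i$ by $\mu_i\in[1,s^2]$ for $i=1,2$. Apply Lemma 1 to $S_{\rm a}$ with accuracy $\epsilon/s^4$, and replace $O$ by $O_2O$. Then Eq. (1) holds with $HS$ replaced by $\tilde S=O_2H(I\oplus S_{\rm a})$, and

$$\Sigma\tilde S=O_1^{-1}(THT^{-1})O'^{-1}S,\qquad \|THT^{-1}\|\le1+\epsilon.\tag{6}$$

After $O$, stretch the two directions $v_i=\cos\theta_i\,\xi_i+\sin\theta_i\,q_i$ by $\lambda\ge s^2$, and shrink their conjugates. Choose the angles so that $1+(\lambda^2-1)\sin^2\theta_i=\mu_i^2$. This is again a one-squeezer encoder.

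Let $f$ be the noise after this squeezer is undone. The pair $(f_{\xi_i},f_{q_i})$ has inverse covariance $\varsigma^{-2}[I+(\lambda^2-1)v_iv_i^\top]$. The conjugate pair is independent of it and has covariance $\varsigma^2[I+(\lambda^2-1)v_iv_i^\top]$. Hence

$$\operatorname{Var}f_{\xi_i}=\varsigma^2\mu_i^2/\lambda^2,\qquad \operatorname{Var}(f_{q_i}\mid f_{\xi_i})=\varsigma^2/\mu_i^2,\qquad \operatorname{Var}f_{p_i}=\varsigma^2\mu_i^2 .$$

It follows that $f_x=F_3f_\xi+f'$ for a known matrix $F_3$, where $f'\sim\mathcal N(0,\varsigma^2\Sigma^{-2})$ is independent of $f_\xi=F_2\xi$.

The first decoding stage works as before, with $\lambda$ larger by a factor $s^2$. The second stage uses

$$x'=x+\tilde S^{-1}(F_1-F_3F_2)\xi=\tilde S^{-1}f' .$$

By Eq. (6), its covariance is at most $(1+\epsilon)^2\varsigma^2S^{-1}S^{-\top}$. The rest of the proof in Section 5 is unchanged. ∎

If the given decoder applies bounded corrections to the analog mode, the output variance also converges to that of $S$ at noise $(1+\epsilon)\sigma$ as $\lambda\to\infty$. Indeed, the fourth moment of the residual is polynomial in $\lambda$, while the first stage fails with probability $e^{-\Omega(\lambda^2)}$.

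## Appendix B: Distance Versus Squeezing

### B.1 Upper bound

We study a theta series summed over the nontrivial logical operators. Poisson summation makes it large at $z=1$, while a large distance makes it small far to the right. The maximum principle limits how different these two values can be.

Replacing every squeezing factor below $e$ by $1$ changes lengths by a factor of at most $e$ and does not increase $r$. We may therefore assume that at most $r$ factors differ from $1$. Let $m=(\mathfrak D/\ell)^2$ and $z=x+iy$, and define

$$\Theta_\Lambda(z)=\sum_{v\in\Lambda}e^{-\pi z|Sv|^2},\qquad F=\Theta_{\mathcal L^\perp}-\Theta_{\mathcal L},$$

$$\vartheta(z;\alpha,\beta)=\sum_{k\in\mathbb Z}e^{-\pi z(k-\alpha)^2+2\pi ik\beta},\qquad \vartheta(z)=\vartheta(z;0,0),\qquad \Psi(z)=\sup_{\alpha,\beta\in\mathbb R}|\vartheta(z;\alpha,\beta)| .$$

We work in the half-strip $x\ge1/2$, $|y|\le1/2$, where $|\vartheta(z)-1|<1/2$.

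**Lemma 3.** *The equality $\Psi(z)=|\vartheta(z)|$ holds (i) in a complex neighborhood of any compact interval of the positive real axis, and (ii) at all points of the half-strip with $x\ge x_0$ and $\cos\pi y\ge e^{-\pi x/2}$, for an absolute constant $x_0\ge1$.*

*Proof.* The function $|\vartheta(z;\alpha,\beta)|$ is $1$-periodic in $\alpha$ and $\beta$, and even in $(\alpha,\beta)$. The origin is therefore a critical point for every $z$.

(i) For real $z=x$, we have $|\vartheta(x;\alpha,\beta)|\le\vartheta(x;\alpha,0)$, with equality only for integer $\beta$. Also,

$$\vartheta(x;\alpha,0)=x^{-1/2}\sum_ke^{-\pi k^2/x}\cos2\pi k\alpha,\qquad \vartheta(x;0,\beta)=\sum_ke^{-\pi xk^2}\cos2\pi k\beta .$$

So the origin is the unique maximum on the torus. The Hessian there is diagonal, because the modulus is even in $\beta$ alone, and the two cosine series show that it is negative definite. By continuity and compactness, the origin remains the maximum for nearby $z$.

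(ii) Take $|\alpha|,|\beta|\le1/2$ and put $\omega=e^{-\pi z}$. If $|\alpha|\ge1/x$, then $|\vartheta(z;\alpha,\beta)|\le e^{-\pi/x}+O(e^{-\pi x/4})$, which is below $|\vartheta(z)|$ for large $x$. If $|\alpha|<1/x$, then $z\alpha$ is bounded, and we expand

$$\vartheta(z;\alpha,\beta)=e^{-\pi z\alpha^2}\Big[1+2\sum_{k\ge1}\omega^{k^2}\cosh2\pi k(z\alpha+i\beta)\Big].$$

This gives

$$\ln\left|\frac{\vartheta(z;\alpha,\beta)}{\vartheta(z)}\right|=-\pi x\alpha^2-2(1-\cos2\pi\beta)\operatorname{Re}\omega+O\big(|\omega|x^2\alpha^2+|\omega|x|\alpha\beta|+|\omega|^2\beta^2\big).$$

By hypothesis $\operatorname{Re}\omega\ge|\omega|^{3/2}$, and $1-\cos2\pi\beta\ge8\beta^2$. The error term is $o(x\alpha^2+|\omega|^{3/2}\beta^2)$, uniformly as $x\to\infty$. The right side is thus nonpositive for large $x$. ∎

**Step 1: Poisson summation.** The lattice $S\mathcal L$ has covolume $2$, and its Euclidean dual is a rotation of $S\mathcal L^\perp$. Hence $\Theta_{\mathcal L^\perp}(1/z)=2z^N\Theta_{\mathcal L}(z)$. In particular, $F(1)=\Theta_{\mathcal L^\perp}(1)/2$. Moreover,

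$$F(1)\le e^{-\pi m/2}\,\Theta_{\mathcal L^\perp}(1/2)\le e^{-\pi m/2}\,2^N\Theta_{\mathcal L^\perp}(1),$$

which implies $m\le N$.

**Step 2: Comparison with the product lattice.** For $\operatorname{Re}a>0$, the function $g_a(t)=a^{-1/2}e^{-\pi t^2/a}$ has $L^1$ norm $(|a|/\operatorname{Re}a)^{1/2}$. We have

$$e^{-\pi zs^2v^2}=\int g_{z(s^2-1)}(\beta)\,e^{-\pi zv^2+2\pi i\beta v}\,d\beta\qquad(s>1),$$

$$e^{-\pi zs^2v^2}=s^{-1}\int g_{(s^{-2}-1)/z}(\alpha)\,e^{-\pi z(v-\alpha)^2}\,d\alpha\qquad(s<1).$$

Apply these identities along the singular directions of $S$. At most $2r$ singular values $s$ differ from $1$, and those below $1$ have product $e^{-r}$. We obtain

$$e^{-\pi z|Sv|^2}=\int e^{-\pi z|v-\alpha|^2+2\pi i\beta\cdot v}\,d\nu(\alpha,\beta),\tag{7}$$

where $\nu$ is a complex measure on pairs of real vectors, with total variation at most $e^r(|z|/x)^r\le e^{2r}$.

The sum of the integrand over $\mathcal L$ or $\mathcal L^\perp$ factorizes over the quadratures. Each of the two qubit quadratures contributes at most $1+\sqrt{2/x}\le3$. Hence

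$$|\Theta_{\mathcal L}(z)|,\ |\Theta_{\mathcal L^\perp}(z)|\le9e^{2r}\,\Psi(z)^{2N-2}.\tag{8}$$

For a bound in the other direction, apply Eq. (7) at $z=1$ to the matrix $S^{-1}$ and the vector $Sv$, and sum over $v\in\mathcal L^\perp$. By Poisson summation, a shifted Gaussian lattice sum is largest at zero shift. Therefore

$$\vartheta(1)^{2N-2}\le\sum_{v\in\mathcal L^\perp}e^{-\pi|v|^2}\le e^r\,\Theta_{\mathcal L^\perp}(1).\tag{9}$$

**Step 3: Maximum principle.** Consider the subharmonic function

$$\phi(z)=\ln\left|\frac{F(z)}{18e^{2r}\,\vartheta(z)^{2N-2}}\right| .$$

By Eq. (8), $\phi\le0$ wherever Lemma 3 applies. By Step 1 and Eq. (9), $\phi(1)\ge-3r-\ln36$.

For $L\ge2$, we have $|F(L+iy)|\le e^{-\pi m}\Theta_{\mathcal L^\perp}(L-1)$. Equation (8) then gives $\phi(L+iy)\le-\pi m+O(Ne^{-\pi L})$. Define $L$ by $e^{-\pi L}=c_0m/N$. For a small absolute constant $c_0$, we get $\phi\le-m$ on the segment $x=L$. Since $m\le N$, a small $c_0$ also makes $L$ exceed any prescribed constant.

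Introduce the harmonic function

$$h(z)=\operatorname{Re}\big(e^{\pi z}-\sqrt2\,e^{\pi(x_0+z)/2}\big).$$

In the half-strip, $h\ge0$ implies $\cos\pi y\ge e^{\pi(x_0-x)/2}$, so Lemma 3(ii) applies. On the boundary of the region $\{h>0,\ x<L\}$, either $h=0$ and $\phi\le0$, or $x=L$, where $h\le e^{\pi L}$ and $\phi\le-m$. The maximum principle gives $\phi\le-me^{-\pi L}h$ throughout the region.

Fix an absolute $x_1>1$ such that $h\ge1$ on the segment $x=x_1$, $|y|\le1/4$, and take $c_0$ small enough that $L>x_1$. On that segment, $\phi\le-c_0m^2/N$.

By Lemma 3(i), $\phi\le0$ on a fixed rectangle $[1/2,x_1]\times[-y_1,y_1]$ with $0<y_1\le1/4$. Its right side has harmonic measure $c_1>0$ as seen from $z=1$. Therefore

$$-3r-\ln36\le \phi(1)\le-c_0c_1m^2/N,$$

which proves Theorem 2(a). ∎

### B.2 Lower bound

**One block.** Take $K$ canonical ancillae and consider one quadrature. A vector $v\in\mathbb Z^K$ with $\sum_iv_i=j$ has component $t=j/\sqrt K$ in the uniform mode. Its squared length in the other modes is

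$$|v|^2-t^2\ \ge\ \rho(j):=\bar j(K-\bar j)/K,\qquad \bar j=j\bmod K\in[0,K).$$

To see this, subtract a multiple of $(1,\dots,1)$ so that $j=\bar j$, and use $|v|^2\ge\bar j$.

Couple the uniform mode to a quadrature $x$ by a two-mode squeezer with $\lambda^2=\sqrt K$. Up to the sign of $t$, the total squared length is at least

$$f(x,j)=\rho(j)+\frac{\sqrt K}2(x+t)^2+\frac1{2\sqrt K}(x-t)^2 .$$

We claim that

$$|x|\ge1/\sqrt2\quad\Longrightarrow\quad f(x,j)\ge\sqrt K/16.\tag{10}$$

If $|x+t|\ge|x|/2$, the second term suffices. Otherwise $x$ and $t$ have opposite signs and $|t|>|x|/2$. In that case, if $|j|\ge K/2$, the third term is at least $\sqrt K/8$. If $|j|<K/2$, then $\rho(j)\ge|j|/2\ge\sqrt K|x|/4$. This proves Eq. (10), and with it the bound in Section 4.2.1.

**The outer code.** Take an $[[n,1,d_{\rm H}]]$ CSS code with $d_{\rm H}=\Omega(n)$ [22], given by binary codes $\mathcal C_1\subset\mathcal C_2$. After permuting coordinates, form a $0/1$ matrix $P$ whose columns are a systematic basis of $\mathcal C_1$, one reduced further word of $\mathcal C_2$, and unit vectors. It is block unitriangular with three blocks, so $(P-I)^3=0$ and $\|P^{\pm1}\|=O(n^2)$.

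Let $A=P\operatorname{diag}(2^{-1/2}I,\,1,\,2^{1/2}I)$, with the qubit in the middle position. Then $\mathsf M(A)$ encodes the concatenated GKP code. Every nontrivial logical vector of this code has at least $d_{\rm H}$ coordinates of size at least $1/\sqrt2$.

**Reduction to one squeezer.** Define an auxiliary encoder $S$ on $2n$ modes. It applies $\mathsf M(A)$, and then couples each of the $n$ outputs to its own square qudit of dimension $K$ by the squeezer above. Theorem 1(a) with $\epsilon=1$ gives a one-squeezer encoder $E$ with $\mathfrak D_J(E)\ge\mathfrak D_J(S)/2$ for all $J$, and with $\ln G=O(n\ln2nK)$.

Now feed each qudit port of $E$ with the uniform mode of a block of $K$ ancillae, leaving the other modes of the block untouched. The result is a one-squeezer code for a single qubit on $n+nK+2$ modes.

The components $t=j/\sqrt K$ lie in the dual lattice of the qudits. A nontrivial logical vector of the new code therefore determines a coset $J$ of the auxiliary code that is nontrivial on the qubit. Its squared length is at least

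$$\tfrac14\big(\mathfrak D_J(S)/\ell\big)^2+\sum\rho(j),$$

where the sum runs over all blocks and both quadratures, and depends only on $J$. Evaluate both terms at a vector of $J$ that attains $\mathfrak D_J(S)$. By Eq. (10), the total is at least $\frac14\sum f\ge d_{\rm H}\sqrt K/64$.

Finally, take $n=\lfloor r/(C\ln N)\rfloor$ and $K=\lfloor(N-2)/n\rfloor-1$, and pad with idle ancillae. For large $C$, the total squeezing is at most $r$ and $K\ge N/(2n)$. Hence $\mathfrak D^2=\Omega(\sqrt{nN})$, which proves Theorem 2(b). ∎

## Appendix C: Proof of Corollary 1

We repeat the averaging argument of Refs. [8, 9] in order to control $\|S\|$.

Fix $t$ with $e2^R<t<\sigma^{-2}$, and $\epsilon\in(0,1]$ with $(1+\epsilon)^2\sigma^2t<1$. Let $n=N-2$, and let $d$ be the least integer greater than $2^R$. Place $\max(1,\lceil RN/\log_2d\rceil)$ qudits of dimension $d$ among the $n$ modes, so that $2^{RN}\le\det D\le d\,2^{RN}$. Take

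$$S=\mathsf M(I/n)\,\mathsf T(D^{1/2}\Xi D^{1/2}),$$

where $\Xi$ is symmetric with independent entries, uniform in $[0,1]$, on and above the diagonal. Then $\|S\|\le n(1+nd)$.

The points of $S\mathcal L^\perp$ are $\big(D^{-1/2}a/n,\ nD^{-1/2}(b+D\Xi a)\big)$ with $a,b\in\mathbb Z^n$. If $a_j\ne0$, the entries of column $j$ of $\Xi$ make $D\Xi a$ uniform modulo $\mathbb Z^n$. For any center $z$, the mean of $\sum e^{-\pi t|v-z|^2}$ over the points $v$ with $a\ne0$ is therefore at most

$$\prod_j\Big(1+n\sqrt{d_j/t}\Big)\frac{\sqrt{d_j/t}}n\ \le\ e^{\sqrt t}\,t^{-n}\det D .$$

Put $\varrho=\sqrt{n/(\pi t)}$. The mean number of these points within distance $\varrho$ of $z$ is at most $e^{\sqrt t}(e/t)^n\det D=e^{-\Omega(N)}$. Nonzero points with $a=0$ have length at least $n/\sqrt d$, which exceeds $2\varrho$ for large $n$.

Taking $z=0$ shows that $\mathfrak D(S)\ge\ell\varrho=\sqrt{2n/t}$, except with probability $e^{-\Omega(N)}$. At noise $(1+\epsilon)\sigma$, the error satisfies $|\mathbf e|\le\varrho$ except with probability $e^{-\Omega(N)}$. Taking $z=\mathbf e$ then shows that closest-point decoding has mean failure probability $e^{-\Omega(N)}$. By Markov's inequality, some $\Xi$ has both properties.

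Apply Theorem 1 to this $S$ with $\delta=e^{-N}$. The gain satisfies $\ln G=O(N\ln N)$, and $\sqrt{2n/t}/(1+\epsilon)\ge\sigma\sqrt{2N}$ for large $N$. ∎
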